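\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\d{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\Rel{\mathcal{R}}
\def\eps{\varepsilon}

\allowdisplaybreaks[2]

\begin{document}

\title[Hole-filling in time for the 2d thin-film equation]{A short proof of H\"older continuity for the thin-film equation in $d=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornalba, Fischer, and Maringov\'a Kokavcov\'a recently showed that energy-dissipating weak solutions to the thin-film equation $\partial_t u=-\nabla\cdot(u^n\nabla\Delta u)$ in the plane are H\"older continuous. We give a short proof of their theorem, including the statement up to the initial time. The idea is to compare the solution with one of its own earlier time slices by means of a relative energy. This shows that the mean dissipation over a time interval is at most a constant times the dissipation at the start of the interval. Hole-filling then takes place in the time variable alone and amounts to a scalar differential inequality.
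\end{abstract}

\maketitle

\section{Introduction}

The thin-film equation
\begin{align}\label{tfe}
\partial_t u=-\nabla\cdot(u^n\nabla\Delta u)
\end{align}
models the height $u\geq 0$ of a viscous film driven by surface tension. Its energy and its dissipation,
\begin{align*}
E(t):=\frac12\int|\nabla u(t)|^2\d x,\qquad
\D(t):=\int_{\{u(t)>0\}}u^n|\nabla\Delta u|^2\d x,
\end{align*}
are related by $E'=-\D$. In two dimensions a bound on $E$ does not imply that $u$ is bounded, and no comparison principle is available to close the gap. H\"older continuity of weak solutions in $d=2$ was established only recently, by Cornalba, Fischer, and Maringov\'a Kokavcov\'a \cite{CFM}.

Their proof is a hole-filling argument on shrinking balls. It follows the distance of $\nabla u$ from a time-dependent affine field. On each ball the times are sorted into good and bad ones, according to whether the equation is uniformly parabolic there. Separate estimates are proved for good times, for bad times, and for the passage from one type to the other, and the affine fields are finally removed by summing over scales.

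Here we derive the same theorem from one inequality which is global in space:
\begin{align}\label{intro-key}
\int\big(|\nabla u(t)|-|\nabla u(s)|\big)_+^2\d x+\int_s^t\D(\tau)\d\tau\leq K\,(t-s)\,\D(s),\qquad s<t.
\end{align}
It is proved by differentiating a single functional and applying H\"older's inequality. No affine corrections, case distinctions, or iteration over radii are needed. We use no result of \cite{CFM}. The two facts about \eqref{tfe} on which we rely are older and are also the starting point of that paper: a weighted energy identity, which we quote, and the Bernis-Gr\"un inequality, which we reprove in the appendix.

\section{Overview of the Literature}

Weak solutions to \eqref{tfe} were first constructed by Bernis and Friedman \cite{BernisFriedman} in one dimension. Entropy estimates, and with them solutions of zero contact angle, were obtained in \cite{BBD} for $d=1$ and in \cite{DGG} for $d\in\{2,3\}$. Bernis \cite{Bernis} found that in one dimension the dissipation controls $\int u^{n-4}|\nabla u|^6\d x$ and related quantities if $\frac12<n<3$. Gr\"un \cite{GruenBernis} carried this over to higher dimensions for a smaller range of $n$, and built on it the class of solutions considered below \cite{Gruen2004}. De~Nitti and Fischer \cite{DF} proved that every solution in this class obeys the weighted energy identity.

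The regularity theorem is due to \cite{CFM}. Giacomelli, Gr\"un, and Utley \cite{GGU} have since proved the Bernis-Gr\"un inequalities for $\frac12<n<3$ in all dimensions, and have thereby extended the result of \cite{CFM} to these exponents.

Several ideas in our argument are classical. Hole-filling goes back to Widman \cite{Widman}; see \cite{Struwe} for a parabolic version. For gradient flows of convex functionals in Hilbert spaces the dissipation is nonincreasing \cite{Brezis}, and \eqref{intro-key} may be read as an averaged substitute for this fact. The plan of first gaining a little regularity in time, and then converting it into spatial regularity on each time slice, was used by Ne\v{c}as and \v{S}ver\'ak \cite{NecasSverak} for uniformly parabolic systems. Relative energies are a standard tool in stability theory \cite{Dafermos}. As in \cite{CFM}, the Bernis-Gr\"un inequality compensates for the degeneracy of the mobility. To our knowledge, the truncated relative energy \eqref{rel-formal} and the estimate \eqref{intro-key} for the thin-film equation are new.

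\section{Main Results}

We prove the following result, which is Theorem~1 of \cite{CFM}.

\begin{theorem}[H\"older continuity in $d=2$]\label{MainResult}
Let $2-\sqrt{4/5}<n<3$, let $u_0\in L^1(\R^2)\cap H^1(\R^2)$ have compact support, and let $u$ be a solution to \eqref{tfe} in the sense of Definition~\ref{DefSol}.
\begin{itemize}
\item[a)] There is $\sigma=\sigma(n)>0$ such that $u\in C^\sigma(\R^2\times[t_0,T))$ for every $t_0\in(0,T)$. In particular, $u\in C^\sigma_{loc}(\R^2\times(0,T))$.
\item[b)] If $\nabla u_0\in L^p(\R^2)$ for some $p>2$, then $u\in C^\sigma(\R^2\times[0,T))$ for some $\sigma=\sigma(n,p)>0$.
\end{itemize}
\end{theorem}

The notion of solution is that of Gr\"un \cite{Gruen2004}, in the formulation of \cite{DF,CFM}.

\begin{definition}[Energy-dissipating weak solutions]\label{DefSol}
A nonnegative function $u\in L^\infty([0,T);H^1(\R^2)\cap L^1(\R^2))$ is an \emph{energy-dissipating weak solution} with initial data $u_0$ if it has the following properties.
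\begin{itemize}
\item[a)] On $\R^2\times[0,T)$, the function $\nabla u^{(n+2)/6}$ belongs to $L^6$, while $u^{(n-2)/2}\nabla u\otimes D^2u$ and $u^{n/2}\nabla\Delta u$ belong to $L^2$.
\item[b)] On the same set, $D^2u^{(1+n+\alpha)/2}\in L^2$ and $\nabla u^{(1+n+\alpha)/4}\in L^4$ whenever $\alpha\neq0$ and $\max\{-1,\frac12-n\}<\alpha<2-n$.
\item[c)] $u\in H^1([0,T);(W^{1,q}(\R^2))')$ for every $q>2$.
\item[d)] With $J:=u^n\nabla\Delta u$, the identity $\int_0^T\langle\partial_tu,\psi\rangle\d t=\int_0^T\int J\cdot\nabla\psi\d x\d t$ holds for all $\psi\in L^2([0,T);W^{1,\infty}(\R^2))$.
\item[e)] $u(t)\to u_0$ in $L^1(\R^2)$ as $t\to0$.
\end{itemize}
\end{definition}

By a), $u(t)$ is continuous for a.e.\ $t$. Expressions involving $D^2u$, $\nabla\Delta u$, or negative powers of $u$ are understood on the open set $\{u(t)>0\}$ and are set to zero elsewhere. We shall not use b) directly.

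\begin{remark}
The lower bound on $n$ enters only through the quoted energy identity, Lemma~\ref{WeightedEnergy}. All other steps hold as written for $\frac12<n<3$. The proof also gives higher integrability of $\nabla u(t)$, locally uniformly in $t>0$; see Remark~\ref{HigherInt}.
\end{remark}

\section{Outline of the strategy}

The computations in this section are formal and only serve as motivation.

\subsection{The uniformly parabolic case}
Consider $\partial_tu=-\nabla\cdot(m\nabla\Delta u)$ with $1\leq m(x,t)\leq\Lambda$ and dissipation $\D=\int m|\nabla\Delta u|^2\d x$. Freeze a time slice $f:=u(s)$. At later times $\tau$,
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}\tau}\frac12\int|\nabla u-\nabla f|^2\d x
=-\D(\tau)+\int m\nabla\Delta u\cdot\nabla\Delta f\d x
\leq-\frac12\D(\tau)+\frac\Lambda2\D(s).
\end{align*}
Integration over $(s,t)$ gives \eqref{intro-key}. The dissipation in the ``hole'' $(s,t)$ is thus controlled by its value at the boundary point $s$, and this forces $\int_{t-r}^t\D\d\tau\lesssim r^\gamma$ for some $\gamma>0$. We may then choose $s\in(t-r,t)$ with $\D(s)\lesssim r^{\gamma-1}$. At this time $\nabla u(s)$ is bounded in $L^3$ by a small negative power of $r$, and so it has little energy on balls of radius $r$. By \eqref{intro-key} again, the same is true of $\nabla u(t)$. In the plane this means that $u(t)$ is H\"older continuous.

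\subsection{The thin-film equation}
For $m=u^n$, the same computation produces $\int u(\tau)^n|\nabla\Delta f|^2\d x$. This is not controlled by $\D(s)$, since $u(\tau)$ may be much larger than $f$. We therefore subtract $\nabla f$ only at points where the two heights are comparable, and consider
\begin{align}\label{rel-formal}
\frac12\int\Big|\nabla u-\chi\Big(\frac uf\Big)\nabla f\Big|^2\d x,
\qquad\chi\in C_c^\infty\big((\tfrac12,2);[0,1]\big),\quad\chi(1)=1.
\end{align}
This functional vanishes at $u=f$. After an integration by parts, it differs from the energy by a term containing no derivatives of $u$. Its time derivative is therefore $-\D$ plus terms supported in $\{f/2\leq u\leq2f\}$, where powers of $u$ and of $f$ may be exchanged freely. Since $\chi(u/f)$ is homogeneous of degree zero, these terms have exactly the form that the Bernis-Gr\"un inequality controls.

\section{A hole-filling estimate in time}

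From now on $u$ is as in Theorem~\ref{MainResult}. Constants $C_n$ and $c_n$ depend only on $n$. Constants $C$ may also depend on $\|u\|_{L^\infty([0,T);H^1\cap L^1)}$ and $\int_0^T\D\d t$. We fix a standard mollifier $\rho_r$ supported in $B_r$, and a smooth function $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$.

The heart of the paper is the following estimate.

\begin{proposition}[Hole-filling in time]\label{Key}
There are a constant $K=K(n)\geq3$ and a set $\T\subset(0,T)$ of full measure such that for all $s<t$ in $\T$
\begin{align}\label{key}
\int\big(|\nabla u(t)|-|\nabla u(s)|\big)_+^2\d x+\int_s^t\D\d\tau\leq K(t-s)\D(s).
\end{align}
Moreover, with $\gamma:=1/K$, for all $t\in\T$ and $0<r<t$
\begin{align}\label{decay}
\int_{t-r}^t\D\d\tau\leq E(0)\Big(\frac rt\Big)^\gamma.
\end{align}
\end{proposition}

\subsection{Basic estimates}
By Definition~\ref{DefSol}~c) and e), we may take $u:[0,T)\to H^1(\R^2)$ to be weakly continuous with $u(0)=u_0$. By the Sobolev embedding, $\sup_t\|u(t)\|_{L^q}<\infty$ for every $q\in[1,\infty)$. By d), for all $0\leq s<t<T$ and $\varphi\in C_c^\infty(\R^2)$,
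\begin{align}\label{weak}
\int(u(t)-u(s))\varphi\d x=\int_s^t\int J\cdot\nabla\varphi\d x\d\tau.
\end{align}

\begin{lemma}[Weighted energy identity, {\cite[Lemma~A.3]{DF}}]\label{WeightedEnergy}
Let $0\leq\psi\in C_c^2(\R^2)$. Then for a.e.\ $t\in(0,T)$
\begin{align*}
&\frac12\int\big(|\nabla u(t)|^2-|\nabla u_0|^2\big)\psi\d x+\int_0^t\int u^n|\nabla\Delta u|^2\psi\d x\d\tau\\
&\qquad=-\int_0^t\int J\cdot\big(\Delta u\,\nabla\psi+D^2u\,\nabla\psi+D^2\psi\,\nabla u\big)\d x\d\tau.
\end{align*}
\end{lemma}

\begin{lemma}\label{Basic}
There is a set $\T\subset(0,T)$ of full measure such that, for $t\in\T$, the function $u(t)$ satisfies the hypotheses of Proposition~\ref{BG}, and
\begin{gather}
\|\nabla u(t)\|_{L^3}\leq C\D(t)^{1/6},\qquad\|J(t)\|_{L^2}\leq C\big(1+\D(t)^{3/4}\big),\label{slice}\\
E(t)+\int_0^t\D\d\tau=E(0).\label{energy}
\end{gather}
Furthermore, for all $t\in[0,T)$, $x_0\in\R^2$, and $R>0$,
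\begin{align}\label{local}
\int_{B_R(x_0)}|\nabla u(t)|^2\d x\leq\int_{B_{2R}(x_0)}|\nabla u_0|^2\d x+C\Big(\frac{t^{1/6}}R+\frac{t^{1/3}}{R^2}\Big).
\end{align}
\end{lemma}

\begin{proof}
For a.e.\ $t$, the three functions in Definition~\ref{DefSol}~a) have finite norm on the time slice. For such $t$,
\begin{align*}
\int|\nabla u|^3\d x\leq\Big(\int u^{4-n}\d x\Big)^{1/2}\Big(\int u^{n-4}|\nabla u|^6\d x\Big)^{1/2}<\infty,
\end{align*}
so that $u(t)\in W^{1,3}(\R^2)$. Since $\nabla\Delta u(t)\in L^2_{loc}(\{u(t)>0\})$, interior regularity for the Laplacian gives $u(t)\in H^3_{loc}(\{u(t)>0\})$. Hence Proposition~\ref{BG} applies, and the first bound in \eqref{slice} follows. The second follows from $\|J\|_{L^2}\leq\|u\|_{L^\infty}^{n/2}\D^{1/2}$, the bound $\|u\|_{L^\infty}\leq C\|u\|_{W^{1,3}}\leq C(1+\D^{1/6})$, and $n<3$.

Now take $\psi(x)=1-\zeta(|x-x_0|/R)$ in Lemma~\ref{WeightedEnergy}. By the Cauchy-Schwarz inequality and \eqref{BG2}, the modulus of the right-hand side is at most
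\begin{align*}
C\int_0^t\big(R^{-1}\D^{5/6}+R^{-2}\D^{2/3}\big)\d\tau\leq C\big(R^{-1}t^{1/6}+R^{-2}t^{1/3}\big).
\end{align*}
Letting $R\to\infty$ along the integers gives \eqref{energy} for a.e.\ $t$. For fixed $x_0$ and $R$ we obtain \eqref{local} for a.e.\ $t$, and then for every $t$ by weak lower semicontinuity.
\end{proof}

\subsection{The relative energy}

\begin{proof}[Proof of Proposition~\ref{Key}]
Let $\T$ be as in Lemma~\ref{Basic}. Fix $s<t$ in $\T$ and put $f:=u(s)$. To stay away from the zeros of $f$, we add a second cutoff to \eqref{rel-formal}. For $\eps>0$ and $\chi$ as in \eqref{rel-formal}, let
\begin{align*}
a(z,y):=\chi(z/y)\,\zeta(y/\eps),\qquad\Rel(\tau):=\frac12\int\big|\nabla u(\tau)-a(u(\tau),f)\nabla f\big|^2\d x,
\end{align*}
where $a:=0$ for $y\leq0$. Let also $b:=\partial_ya+a\,\partial_za$. Both $a$ and $b$ are smooth and supported in $\{y\geq\eps,\ y/2\leq z\leq2y\}$. Since $y\leq2\eps$ wherever $\zeta'(y/\eps)\neq0$, we have
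\begin{align}\label{ab}
0\leq a\leq1,\qquad y|Da|+y|b|+y^2|Db|\leq C_n\qquad\text{uniformly in }\eps.
\end{align}
The set $\{f\geq\eps\}$ is a compact subset of $\{f>0\}$. Near it $f$ is of class $H^3$, and hence $\nabla f\in L^\infty$ and $D^2f\in L^6$ there.

\emph{Step 1: removing the derivative of $u$ from the cross term.}
Put $A(z,y):=\int_0^za(z',y)\d z'$. For $v\in W^{1,3}(\R^2)$, the field $A(v,f)\nabla f$ has compact support, and its divergence is
\begin{align*}
a(v,f)\nabla v\cdot\nabla f+\partial_yA(v,f)|\nabla f|^2+A(v,f)\Delta f.
\end{align*}
This expression has integral zero. Expanding the square in $\Rel$, we thus find for $\tau\in\T$
\begin{align}\label{split}
\Rel(\tau)=E(\tau)+\int\Phi(x,u(x,\tau))\d x,
\end{align}
where
\begin{align*}
\Phi(x,z)&:=A(z,f)\Delta f+\big(\partial_yA+\tfrac12a^2\big)(z,f)\,|\nabla f|^2,\\
g(x,z)&:=\partial_z\Phi(x,z)=a(z,f)\Delta f+b(z,f)|\nabla f|^2.
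\end{align*}
For later use we record that, with $a$, $b$, and their derivatives evaluated at $(v,f)$,
\begin{align}\label{gradg}
\begin{split}
\nabla[g(\cdot,v)]&=a\nabla\Delta f+\partial_ya\,\Delta f\,\nabla f+2b\,D^2f\,\nabla f+\partial_yb\,|\nabla f|^2\nabla f\\
&\quad+\big(\partial_za\,\Delta f+\partial_zb\,|\nabla f|^2\big)\nabla v.
\end{split}
\end{align}

\emph{Step 2: differentiation in time.}
We claim that
\begin{align}\label{chain}
\int\Phi(x,u(t))\d x-\int\Phi(x,u(s))\d x=\int_s^t\int J\cdot\nabla[g(\cdot,u)]\d x\d\tau.
\end{align}
By \eqref{weak}, the mollifications $u_\delta:=\rho_\delta*u$ and $J_\delta:=\rho_\delta*J$ satisfy $\partial_tu_\delta=-\nabla\cdot J_\delta$. So \eqref{chain} holds with $(u_\delta,J_\delta)$ in place of $(u,J)$. For $\tau\in\T$ we have $J_\delta(\tau)\to J(\tau)$ in $L^2$ as $\delta\to0$, and $u_\delta(\tau)\to u(\tau)$ in $W^{1,3}$, hence uniformly. In particular, the left-hand side converges.

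Formula \eqref{gradg} and the regularity of $f$ near $\{f\geq\eps\}$ show that $v\mapsto\nabla[g(\cdot,v)]$ is continuous from $W^{1,3}$ to $L^2$, and that $\|\nabla[g(\cdot,v)]\|_{L^2}\leq C_{f,\eps}(1+\|\nabla v\|_{L^3})$. Thus the inner integrals on the right-hand side converge for every $\tau\in\T$. By \eqref{slice}, they are bounded by a multiple of $(1+\D^{3/4})(1+\D^{1/6})$, which is integrable in time. Dominated convergence proves \eqref{chain}.

Together, \eqref{energy}, \eqref{split}, and \eqref{chain} yield
\begin{align}\label{balance}
\Rel(t)+\int_s^t\D\d\tau=\Rel(s)+\int_s^t\int J\cdot\nabla[g(\cdot,u)]\d x\d\tau.
\end{align}

\emph{Step 3: the estimate.}
Let $\tau\in\T$ and $v=u(\tau)$. The right-hand side of \eqref{gradg} vanishes unless $0<f/2\leq u\leq2f$. We may therefore trade powers of $u$ for powers of $f$, and \eqref{ab} gives
\begin{align*}
u^{\frac n2}\big|\nabla[g(\cdot,u)]\big|
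&\leq C_n\Big(f^{\frac n2}|\nabla\Delta f|+f^{\frac{n-2}2}|\nabla f||D^2f|+f^{\frac{n-4}2}|\nabla f|^3\Big)\\
&\quad+C_n\Big(f^{\frac{n-1}3}|\Delta f|+f^{\frac{n-4}3}|\nabla f|^2\Big)\Big(u^{\frac{n-4}6}|\nabla u|\Big).
\end{align*}
By the Bernis-Gr\"un inequality \eqref{BG1}, the three expressions in large parentheses are bounded in $L^2$, $L^3$, and $L^6$ by $C_n\D(s)^{1/2}$, $C_n\D(s)^{1/3}$, and $C_n\D(\tau)^{1/6}$, respectively. The inequalities of H\"older and Young now give
\begin{align*}
\int J\cdot\nabla[g(\cdot,u)]\d x
&\leq C_n\D(\tau)^{1/2}\Big(\D(s)^{1/2}+\D(s)^{1/3}\D(\tau)^{1/6}\Big)\\
&\leq\tfrac12\D(\tau)+C_n\D(s).
\end{align*}
Inserting this into \eqref{balance}, we arrive at
\begin{align*}
2\Rel(t)+\int_s^t\D\d\tau\leq2\Rel(s)+K(t-s)\D(s),
\end{align*}
where $K=K(n)$ does not depend on $\eps$ and may be taken to be at least $3$. Since $0\leq a\leq1$, the term $2\Rel(t)$ dominates the first integral in \eqref{key}. Since $\chi(1)=1$, we have $2\Rel(s)\leq\int_{\{0<f<2\eps\}}|\nabla f|^2\d x$, which tends to zero with $\eps$. This proves \eqref{key}.

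\emph{Step 4: filling the hole.}
Fix $t\in\T$ and let $Y(s):=\int_s^t\D\d\tau$. By \eqref{key}, $\gamma Y(s)+(t-s)Y'(s)\leq0$ for a.e.\ $s\in(0,t)$. The function $(t-s)^{-\gamma}Y(s)$ is locally absolutely continuous on $[0,t)$, and is therefore nonincreasing. Comparing its values at $s=t-r$ and $s=0$, and using $Y(0)\leq E(0)$, we obtain \eqref{decay}.
\end{proof}

\section{Proof of Theorem \ref{MainResult}}

It suffices to bound the energy in small balls, by the following standard argument (compare \cite{BernisFriedman,CFM}).

\begin{lemma}\label{Morrey}
Let $I\subset[0,T)$ be an interval, $0<\beta\leq1$, and $M>0$. Suppose that
\begin{align}\label{growth}
\int_{B_r(x_0)}|\nabla u(t)|^2\d x\leq Mr^\beta\qquad\text{for all }x_0\in\R^2,\ t\in I,\ 0<r\leq1.
\end{align}
Then $u\in C^{\beta/24}(\R^2\times I)$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $M$ and $\beta$. By Morrey's Dirichlet growth theorem \cite[Theorem~7.19]{GT}, \eqref{growth} implies that $u(t)$ is continuous, with oscillation at most $Cr^{\beta/2}$ on every ball of radius $r\leq1$. Together with the $L^1$ bound, this shows that $u$ is bounded on $\R^2\times I$. For $s<t$ in $I$ with $t-s\leq1$, test \eqref{weak} with $\varphi=\rho_r(x-\cdot)$. By \eqref{slice} and H\"older's inequality in time,
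\begin{align*}
|u(x,t)-u(x,s)|\leq Cr^{\beta/2}+\|\nabla\rho_r\|_{L^2}\int_s^t\|J\|_{L^2}\d\tau\leq Cr^{\beta/2}+Cr^{-2}(t-s)^{1/4}.
\end{align*}
The choice $r=(t-s)^{1/12}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainResult}, case a)]
We show that for all $x_0\in\R^2$, $t\in(0,T)$, and $0<r\leq1$
\begin{align}\label{interior}
\int_{B_r(x_0)}|\nabla u(t)|^2\d x\leq C\Big(\frac rt\Big)^\gamma+Cr^{1/3}.
\end{align}
By weak lower semicontinuity we may assume $t\in\T$. We may also assume $r<t$, as otherwise \eqref{interior} follows from \eqref{energy}. By \eqref{decay}, there is $s\in\T\cap(t-r,t)$ with
\begin{align}\label{choice}
r\D(s)\leq E(0)(r/t)^\gamma\leq E(0).
\end{align}
Using \eqref{key}, H\"older's inequality, and \eqref{slice}, we get
\begin{align*}
\int_{B_r(x_0)}|\nabla u(t)|^2\d x
&\leq2\int\big(|\nabla u(t)|-|\nabla u(s)|\big)_+^2\d x+2\int_{B_r(x_0)}|\nabla u(s)|^2\d x\\
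&\leq2Kr\D(s)+Cr^{2/3}\D(s)^{1/3}.
\end{align*}
In view of \eqref{choice}, this gives \eqref{interior}. Since $\gamma\leq\frac13$, Lemma~\ref{Morrey} applies on $I=[t_0,T)$ with $\beta=\gamma$, and the claim follows with $\sigma=\gamma/24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainResult}, case b)]
Let $x_0\in\R^2$, $t\in[0,T)$, and $0<r\leq1$. If $t\geq r^{1/2}$, then \eqref{interior} bounds $\int_{B_r(x_0)}|\nabla u(t)|^2\d x$ by $Cr^{\gamma/2}$. If $t<r^{1/2}$, we apply \eqref{local} on the larger ball of radius $R:=r^{1/24}\in[r,1]$. Then $t^{1/6}\leq R^2$, and H\"older's inequality gives
\begin{align*}
\int_{B_r(x_0)}|\nabla u(t)|^2\d x\leq C\|\nabla u_0\|_{L^p}^2R^{2-4/p}+CR.
\end{align*}
Hence \eqref{growth} holds on $I=[0,T)$ with $\beta=\min\{\frac\gamma2,\frac1{24},\frac1{12}-\frac1{6p}\}>0$, and Lemma~\ref{Morrey} concludes the proof.
\end{proof}

\begin{remark}\label{HigherInt}
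In fact $\nabla u\in L^\infty((t_0,T);L^q(\R^2))$ for all $t_0\in(0,T)$ and $2\leq q<2+\gamma$. To see this, let $t\in\T$ and $\lambda>\max\{1,1/t\}$, and choose $s$ as in \eqref{choice} with $r=1/\lambda$. At a point where $|\nabla u(t)|>2\lambda$, either $|\nabla u(s)|>\lambda$ or $|\nabla u(t)|-|\nabla u(s)|>\lambda$. Chebyshev's inequality, \eqref{slice}, and \eqref{key} then yield
\begin{align*}
\big|\{|\nabla u(t)|>2\lambda\}\big|\leq C\lambda^{-5/2}+Ct^{-\gamma}\lambda^{-2-\gamma},
\end{align*}
which, combined with the $L^2$ bound, gives the assertion.
\end{remark}

\appendix

\section{The Bernis-Gr\"un inequality}

The following estimates are not new; see \cite{Bernis,GruenBernis}, and \cite{GGU} for the full range of $n$. Since we apply them to functions that may vanish, we include a proof in the plane. It follows the integration-by-parts method of Bernis and Gr\"un.

\begin{proposition}\label{BG}
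Let $\frac12<n<3$, let $0\leq f\in L^1(\R^2)\cap W^{1,3}(\R^2)$, and put $P:=\{f>0\}$. Assume that $f\in H^3_{loc}(P)$, and that $f^{n-4}|\nabla f|^6$, $f^{n-2}|\nabla f|^2|D^2f|^2$, and $f^n|\nabla\Delta f|^2$ are integrable over $P$. Write $\D_f:=\int_Pf^n|\nabla\Delta f|^2\d x$ and $m_f:=\int f^{n+2}\d x$. Then
\begin{gather}
\int_P\Big(f^{n-4}|\nabla f|^6+f^{n-2}|\nabla f|^2|D^2f|^2+f^{n-1}|\Delta f|^3\Big)\d x\leq C_n\D_f,\label{BG1}\\
\int_Pf^n|\nabla f|^2\d x\leq C_nm_f^{2/3}\D_f^{1/3},\qquad\int_Pf^n|D^2f|^2\d x\leq C_nm_f^{1/3}\D_f^{2/3}.\label{BG2}
\end{gather}
\end{proposition}

\begin{proof}
The function $f$ is continuous and vanishes at infinity, and $f\in C^1(P)$. So $\zeta(f/\eps)\in C^1_c(P)$, and its gradient is bounded by $C_n|\nabla f|/f$ and vanishes on $\{f>2\eps\}$. Testing with $\zeta(f/\eps)$ and letting $\eps\to0$, we obtain the following from Fatou's lemma and dominated convergence.
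\begin{itemize}
\item[($*$)] Let $X\in W^{1,1}_{loc}(P;\R^2)$ with $|X||\nabla f|/f\in L^1(P)$. If $\nabla\cdot X\geq G-H$ with $G,H\geq0$ and $H\in L^1(P)$, then $\int_PG\d x\leq\int_PH\d x$.
\end{itemize}

\emph{The first two terms in \eqref{BG1}.}
Where $\nabla f\neq0$, choose an orthonormal basis with first vector $\nabla f/|\nabla f|$, and write
\begin{align*}
D^2f=\frac{|\nabla f|^2}f\begin{pmatrix}\lambda&\nu\\\nu&\mu\end{pmatrix},\quad
w:=f^{n-4}|\nabla f|^6,\quad\omega:=f^{n-2}|\nabla f|^2\,\nabla f\cdot\nabla\Delta f.
\end{align*}
By the product rule,
\begin{align*}
\nabla\cdot\big(f^{n-2}|\nabla f|^2\Delta f\,\nabla f\big)&=w\big[(n-2)(\lambda+\mu)+3\lambda^2+4\lambda\mu+\mu^2\big]+\omega,\\
\nabla\cdot\big(f^{n-2}|\nabla f|^2D^2f\,\nabla f\big)&=w\big[(n-2)\lambda+3\lambda^2+4\nu^2+\mu^2\big]+\omega,\\
\nabla\cdot\big(f^{n-3}|\nabla f|^4\nabla f\big)&=w\big[n-3+5\lambda+\mu\big],
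\end{align*}
and all three divergences vanish a.e.\ on $\{\nabla f=0\}$. Let $X$ be the linear combination of these three fields with coefficients $\theta$, $1-\theta$, and $\frac{n-8}{25}$, where $\theta:=\frac{8-n}{5(n+2)}\in(\frac15,\frac35)$. With $\ell:=\lambda-\frac{3-n}5$, we find
\begin{align*}
\nabla\cdot X=w\Big[3\ell^2+4\theta\ell\mu+\mu^2+4(1-\theta)\nu^2+\frac{(3-n)(2n-1)}{25}\Big]+\omega.
\end{align*}
Since $4\theta^2<3$, the bracket is at least $c_n(1+\lambda^2+2\nu^2+\mu^2)$ with $c_n>0$. Our assumptions and the Cauchy-Schwarz inequality show that $|X||\nabla f|/f$ and $\omega$ are integrable. Thus ($*$) gives
\begin{align*}
c_n\int_P\big(w+f^{n-2}|\nabla f|^2|D^2f|^2\big)\d x\leq\int_P|\omega|\d x\leq\D_f^{1/2}\Big(\int_Pw\d x\Big)^{1/2}.
\end{align*}
As $\int_Pw\d x$ is finite, this bounds the first two terms in \eqref{BG1}.

\emph{The third term in \eqref{BG1}.}
Apply ($*$) to $X=f^{n-1}|\Delta f|\Delta f\,\nabla f$. Here $|X||\nabla f|/f=f^{n-2}|\nabla f|^2|\Delta f|^2$ is integrable, and we get
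\begin{align*}
\int_Pf^{n-1}|\Delta f|^3\d x
&\leq\int_P\Big(|n-1|f^{n-2}|\nabla f|^2|\Delta f|^2+2f^{n-1}|\nabla f||\Delta f||\nabla\Delta f|\Big)\d x\\
&\leq C_n\D_f.
\end{align*}

\emph{The bounds \eqref{BG2}.}
The first follows from $f^n|\nabla f|^2=(f^{n+2})^{2/3}w^{1/3}$ and H\"older's inequality. For the second, apply ($*$) to $X=f^nD^2f\,\nabla f$. This yields
\begin{align*}
\int_Pf^n|D^2f|^2\d x
&\leq\int_Pf^{\frac n2}|\nabla f|\Big(f^{\frac n2}|\nabla\Delta f|+nf^{\frac{n-2}2}|\nabla f||D^2f|\Big)\d x\\
&\leq C_n\big(m_f^{2/3}\D_f^{1/3}\big)^{1/2}\D_f^{1/2}.
\end{align*}
The same integral also bounds $\int_P|X||\nabla f|/f\d x$ up to a constant, so ($*$) is applicable.
\end{proof}

\end{document}
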